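\documentclass[oneside,english]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theor]{Definition}
\newtheorem{rem}[theor]{Remark}
\theoremstyle{plain}
\newtheorem{Problem}{Problem}[section]
\numberwithin{equation}{section}

\newcommand{\Prob}{{\mathbb P}}
\newcommand{\Exp}{{\mathbb E}}
\newcommand{\tG}{\tilde\Gamma}
\newcommand{\Gout}{\Gamma^{\rm out}}
\newcommand{\Cyc}{{\mathcal C}}
\newcommand{\eps}{\varepsilon}

\title[Shotgun assembly of regular graphs of polynomial degree]
{Shotgun assembly of random regular graphs of polynomial degree:
the sharp threshold at every radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix an integer $r\ge1$ and a number $\eps>0$. Let $\Gamma$ be a uniformly random
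$d$-regular graph on $n$ vertices, where $n^{\eps}\le d\le c_0n$ and $c_0>0$ is a
universal constant. We determine when $\Gamma$ can be recovered from the multiset of its
unlabeled rooted $r$-neighborhoods. With high probability, recovery is possible if
$d^{2r}\ge(\frac12+\eps)\,n\log(nd)$ and impossible if
$d^{2r}\le(\frac12-\eps)\,n\log(nd)$. Thus every radius has a sharp threshold, at degree
$\big(\frac{2r+1}{4r}\,n\log n\big)^{1/(2r)}$. The cases $r=1,2,3$ answer questions of
Huang and Tikhomirov.
\end{abstract}

\maketitle

\section{Introduction}

In the shotgun assembly problem of Mossel and Ross \cite{MR}, one is handed the ball of
radius $r$ around each vertex of a graph, with the labels erased, and is asked to put the
graph back together. The name comes from DNA sequencing, and the problem is a local
relative of the Kelly--Ulam reconstruction conjecture.

For a graph $G$ and a vertex $v$, the \emph{$r$-neighborhood} $B_{G,r}(v)$ is the subgraph
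induced by the vertices at distance at most $r$ from $v$, rooted at $v$. We call $G$
\emph{reconstructable from its $r$-neighborhoods} if every graph with the same multiset of
rooted isomorphism types of $r$-neighborhoods is isomorphic to $G$.

For the Erd\H os--R\'enyi graph $G(n,p)$ the scale of the transition is known at every fixed
radius. For $r=1$, Gaudio and Mossel \cite{GM} placed it between $p=n^{-1/2}$ and
$p=n^{-1/3}$, and Huang and Tikhomirov \cite{HT} proved that it occurs at $n^{-1/2}$, up to
a polylogarithmic factor. For $r=2$ it occurs at $n^{-3/4}$, again up to a polylogarithmic
factor, by the lower bound of Johnston, Kronenberg, Roberts and Scott \cite{JKRS} and the
recent upper bound of Chen \cite{Chen}. For $r\ge3$ a polylogarithmic average degree is
enough, because the fluctuations of the degrees serve as vertex labels \cite{MR,JKRS}. The
case of constant average degree is treated in \cite{DJM}.

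A regular graph has no degree fluctuations, and all the information in a ball is carried by
its cycles. For a random $d$-regular graph with $d$ fixed, Mossel and Sun \cite{MS}
determined the reconstruction radius, which is logarithmic in $n$, up to an additive
constant. Huang and Tikhomirov asked what happens at a fixed radius when $d$ grows. They
proposed the thresholds $d=n^{1/2+o(1)}$ for $r=1$ and $d=n^{1/4+o(1)}$ for $r=2$
\cite[Problem~8.2]{HT}. They also asked whether, unlike in $G(n,p)$, a polynomial degree is
still needed for $r=3$ \cite[Problem~8.3]{HT}. We find the threshold, with its leading
constant, for every $r$.

From now on $d=d(n)$ is such that $nd$ is even, and $\Gamma$ is a uniformly random simple
$d$-regular graph on $[n]=\{1,\dots,n\}$. Logarithms are natural, and ``whp'' means with
probability tending to one as $n\to\infty$.

\begin{theor}\label{t:lower}
Fix $r\ge1$ and $\eps>0$. If $d\ge n^\eps$ and
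$d^{2r}\le(\frac12-\eps)\,n\log(nd)$, then whp $\Gamma$ is not reconstructable from its
$r$-neighborhoods.
\end{theor}

Our main result is the converse.

\begin{theor}\label{t:main}
There is a universal constant $c_0>0$ such that the following holds for all fixed $r\ge1$
and $\eps>0$. If $d\le c_0n$ and $d^{2r}\ge(\frac12+\eps)\,n\log(nd)$, then whp $\Gamma$ is
reconstructable from its $r$-neighborhoods.
\end{theor}

The threshold degree at radius $r$ is therefore asymptotic to
\[
\Big(\frac{2r+1}{4r}\,n\log n\Big)^{1/(2r)}.
\]
For $r=1,2,3$ this equals $(\frac34n\log n)^{1/2}$, $(\frac58n\log n)^{1/4}$ and
$(\frac7{12}n\log n)^{1/6}$. So, for $d\le c_0n$, all the questions in
\cite[Problems~8.2 and~8.3]{HT} have affirmative answers, and the optimal exponent in the
second problem is $1/6$. We keep the roots, as in \cite{JKRS,Chen}, whereas \cite{HT} erases
them. This makes no difference when $r=1$ or $d^r\le n^{1-\eps}$, and in particular near
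every threshold (Remark~\ref{r:roots}).

A graph with the same multiset of neighborhoods as $\Gamma$ can be relabeled so that the
neighborhoods agree vertex by vertex. Hence Theorem~\ref{t:main} follows from a labeled
statement.

\begin{theor}\label{t:labeled}
Under the assumptions of Theorem~\ref{t:main}, whp the following holds. If $\tG$ is a graph
on $[n]$ and for every $v\in[n]$ there is a rooted isomorphism
$f_v:B_{\Gamma,r}(v)\to B_{\tG,r}(v)$, then $\tG=\Gamma$.
\end{theor}

We now outline the proofs. A typical edge lies on about $\lambda=d^{2r}/n$ cycles of length
$2r+1$. Replacing two edges $uv,xy$ by $uy,xv$ typically goes unnoticed if none of these
four pairs is joined by a path of length $2r$. There are about $(nd)^2e^{-4\lambda}$ such
switchings, and this gives Theorem~\ref{t:lower}.

For Theorem~\ref{t:labeled} we must exclude rearrangements of every size, although near the
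threshold an edge lies on only $O(\log n)$ of these cycles and some edges lie on none. Call
an edge $uv$ \emph{matched} if $f_v(u)=u$ and $f_u(v)=v$. Call it \emph{rich} if it lies on
at least a small constant times $\lambda$ such cycles, and \emph{poor} otherwise. Let $k$
be the number of rich unmatched edges. Steps I and II show that $k=0$. Both use the same
principle: if we hide the edges inside a random half of the vertex set, then a short message
cannot help us to guess many of them.

\medskip
{\bf Step I.} The rich unmatched edges can be described with $O(k\log n)$ bits. Each cycle
through one of them has an image in $\tG$, and the image gives a weak prediction of one edge
of $\Gamma$. There are at least of order $k\lambda$ predictions, and they can all be correct
only if they keep pointing to the same edges. It follows that almost all rich unmatched
edges touch a set $H$ of not many more than $k/d$ vertices.

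\medskip
{\bf Step II.} An edge of $\tG$ that touches $H$ can be named with about $\log_2(n/d)$ bits.
If it is rich and unmatched, then its cycles identify \emph{two} edges of $\Gamma$, one at
each end. This gain of a factor of two is impossible, so $k=0$.

\medskip
{\bf Step III.} Now $\Gamma$ and $\tG$ differ only in pairs joined by unusually few paths.
Above the threshold these pairs are too rare to form an alternating closed trail.

\medskip
The three steps apply to cycles of any length $\ell\le2r+1$, provided that a typical edge
lies on no cycle of length $\ell-1$. This leaves a few ranges of $d$, all far above the
threshold, in which we show that each edge has its own fingerprint.

\medskip
Several ideas come from earlier work. Matched edges, and the plan of weighing constraints on
$\Gamma$ against the cost of describing the maps $f_v$, are from \cite{HT}. The closest
relative of Step~II is \cite[Section~3]{Chen}. There, for $G(n,p)$ with $r=2$ and
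$\lambda\ge\log^{12}n$, endpoints of edges are read off from a sparse sample of $5$-cycles
to show that the two graphs share almost all their edges. Properties (T1)--(T3) below also
have counterparts in \cite{Chen}. What is added here is Step~I, which makes such a decoding
profitable for every $k\ge1$ and every $r$, and the separation of rich from poor edges,
which gives the sharp constant. Lemma~\ref{l:deletion} is in the spirit of the deletion
method \cite{RR,JR}. Edge fingerprints were used in \cite{GM}, and switchings were used as
an obstruction in \cite{JKRS}.

Section~\ref{s:prelim} collects the tools. Sections~\ref{s:1}--\ref{s:3} contain the three
steps, and Section~\ref{s:rest} completes the proof of Theorem~\ref{t:labeled}.
Theorem~\ref{t:lower} is proved in Section~\ref{s:lower}, and Section~\ref{s:further} lists
some open problems.

\section{Notation and preliminaries}\label{s:prelim}

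We take $c_0=10^{-4}$. Throughout, $n$ is large, $d\le c_0n$, and $d$ is at least a fixed
positive power of $n$. Put
\[
N=nd,\qquad p=d/n,\qquad \lambda_j=d^{j-1}/n .
\]
A \emph{pair} is a two-element subset of $[n]$. We identify a graph with its set of edges
when convenient, and write $\Gamma(v)$ for the set of neighbors of $v$. Paths and cycles
have no repeated vertices, and their length is their number of edges. The letters $C,c$
denote positive constants, which may change from line to line. These and all implicit
constants depend only on the fixed parameters, and $o(1)$ stands for a nonrandom sequence.
We write ``w.o.p.'' for ``with probability $1-n^{-\omega(1)}$''.

\subsection{Exposing edges}

Give each vertex $d$ labeled half-edges. Then $\Gamma$ is the graph of a uniformly random
\emph{simple} pairing of the $N$ half-edges. We expose this pairing gradually. A half-edge
is \emph{free} if its partner has not been exposed. A \emph{step} exposes the partner of a
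free half-edge, and \emph{lands} on the vertex of that partner. The following is a standard
switching estimate; compare \cite{McKay}.

\begin{lemma}\label{l:switch}
Suppose that $t$ edges have been exposed, and let $h,g$ be distinct free half-edges at
vertices $x,y$. Let $q$ be the conditional probability that $h$ and $g$ are partners.
\begin{itemize}
\item[(a)] If $2t+2d(d+1)<N$, then $q\le(N-2t-2d(d+1))^{-1}$.
\item[(b)] If $t\le N/10$, $x\ne y$, and no exposed edge joins $x$ and $y$, then
$q\ge(1-20p)/N$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Take a pairing that contains $hg$. Choose a free half-edge $h'$ at a vertex $x'$, with
partner $g'$ at $y'$, such that $x'\notin\Gamma(x)\cup\{x\}$ and
$y'\notin\Gamma(y)\cup\{y\}$. There are at least $N-2t-2d(d+1)$ choices. Replacing
$hg,h'g'$ by $hh',gg'$ gives a simple pairing, from which both the original pairing and the
choice can be recovered.

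(b) Let $h',g'$ be the partners of $h,g$, at vertices $x',y'$. Replacing $hh',gg'$ by
$hg,h'g'$ gives a simple pairing unless $xy\in\Gamma$, or $x'=y'$, or $x'y'\in\Gamma$. By
(a) and a union bound, the first event has probability at most $2p$, and outside it the
other two have probabilities at most $4/n$ and $12p$. Each resulting pairing arises from at
most $N$ pairings.
\end{proof}

In particular, while $t\le N/10$, a step lands on any given vertex with probability at most
$(1+O(p+t/N))/n$, and at most $2/n$. Also, every set $K$ of at most $N/10$ pairs satisfies
\begin{equation}\label{e:contain}
\Prob\{K\subset\Gamma\}\le(2p)^{|K|}.
\end{equation}

\begin{lemma}\label{l:sym}
Let $\mathcal E$ be a set of pairs, let $\pi$ be an injection of $\mathcal E$ into the set
of pairs with no fixed points, and let $1\le m\le N/20$. The probability that
$e,\pi(e)\in\Gamma$ for at least $3m$ members $e$ of $\mathcal E$ is at most
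$(12p^2|\mathcal E|/m)^m$.
\end{lemma}
\begin{proof}
Greedily choose $m$ of these members so that the $2m$ pairs $e,\pi(e)$ are distinct. By
\eqref{e:contain}, the probability is at most $\binom{|\mathcal E|}m(2p)^{2m}$.
\end{proof}

Let $K$ be a graph with a bounded vertex set $V(K)\subset[n]$, and condition on
$K\subset\Gamma$. We \emph{grow a tree} of depth $j$ from a root $a\in V(K)$ as follows.
Level $0$ is $\{a\}$. To create level $i$, expose the partners of all free half-edges at
level $i-1$, one at a time. If a step lands on a vertex outside $V(K)$ that no earlier step
has touched, add that vertex to level $i$. Any other step is a \emph{collision}. Trees grown
one after another from distinct roots are vertex-disjoint.

\begin{lemma}\label{l:grow}
Fix $j\ge1$ and $\gamma>0$, and suppose that $d\ge n^\gamma$ and $d^j\le n^{1-\gamma}$. Grow
trees of depth $j$ from some vertices of $K$, one after another. W.o.p., for each tree and
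each $1\le i\le j$, at least $d-2\log n$ steps are made from the root, at most
$n^{-\gamma/2}d^i$ collisions occur while level $i$ is created, and level $i$ has
$(1-O(n^{-\gamma/2}))d^i$ vertices.
\end{lemma}
\begin{proof}
There are $O(n^{1-\gamma})$ steps in all. Given the past, a step lands on a given root with
probability at most $2/n$, and is a collision with probability $O(n^{-\gamma})$. The first
two claims follow by comparison with binomial variables. Let $s_i\le d^i$ be the size of
level $i$ and $c_i$ the number of collisions while it is created. Then
$s_1\ge d-2\log n-c_1$ and $s_{i+1}\ge(d-1)s_i-c_i-2c_{i+1}$, which gives the third claim.
\end{proof}

\begin{lemma}\label{l:tail}
Fix $\ell\ge3$, $\gamma>0$ and $\theta\in[0,1)$, and suppose that $d\ge n^\gamma$ and
$\lambda_{\ell-1}\le n^{-\gamma}$. Let $\mathcal P$ be a set of $J$ pairs inside $V(K)$. Let
$X$ count the paths of length $\ell-1$ that join a pair of $\mathcal P$ and have no interior
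vertex in $V(K)$. Then, with the convention $0\log0=0$,
\[
\Prob\{X\le\theta J\lambda_\ell\mid K\subset\Gamma\}\le
\exp\Big(-J\lambda_\ell\big(1-\theta+\theta\log\theta-O(n^{-\gamma/2})\big)\Big)
+n^{-\omega(1)}.
\]
\end{lemma}
\begin{proof}
Grow trees of depth $\ell-2$ from the vertices $a_1,a_2,\dots$ of $K$ in turn. Let $J_i$ be
the number of $i'<i$ with $a_{i'}a_i\in\mathcal P$, and let $\Lambda_i$ be the union of the
last levels of the trees of these $a_{i'}$. A step from $a_i$ that lands in $\Lambda_i$ is a
\emph{hit}. Distinct hits give distinct paths counted by $X$, so the number $Y$ of hits is
at most $X$.

Consider the event of Lemma~\ref{l:grow}. On this event, at each step from $a_i$, at most
$n^{-\gamma/2}d$ vertices of $\Lambda_i$ are joined to $a_i$ by exposed edges. Only
$O(d^{\ell-2})$ half-edges have been used in all. So the other vertices of $\Lambda_i$ carry
at least $(1-O(n^{-\gamma/2}))J_id^{\ell-1}$ free half-edges. By Lemma~\ref{l:switch}(b),
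the step is a hit with conditional probability at least
$(1-O(n^{-\gamma/2}))J_i\lambda_{\ell-1}$.

Let $q_s$ be the conditional probability that step $s$ is a hit. We have shown that w.o.p.\
$\sum_sq_s\ge(1-O(n^{-\gamma/2}))J\lambda_\ell$. Since $1-(1-\theta)q\le e^{-(1-\theta)q}$,
the variable $\theta^Y\exp((1-\theta)\sum_sq_s)$ has expectation at most $1$. Markov's
inequality finishes the proof.
\end{proof}

\subsection{Predicting edges}

Let $V_0$ be a uniformly random subset of $[n]$, independent of $\Gamma$. Let $\Gout$ be the
set of edges of $\Gamma$ with at least one endpoint outside $V_0$. Call $V_0$
\emph{balanced} if it spans at least $N/10$ edges. This event is determined by $\Gout$. For
any fixed $\Gamma$ it has probability $1-o(1)$ by Chebyshev's inequality, since the number
of spanned edges has mean $N/8$ and variance $O(Nd)$.

To condition on $V_0$ and $\Gout$ is to expose the partners of all half-edges outside $V_0$.
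So Lemma~\ref{l:switch}(a) gives, for balanced $V_0$ and any set $K$ of at most $N/100$
pairs inside $V_0$,
\begin{equation}\label{e:hidden}
\Prob\{K\subset\Gamma\mid V_0,\Gout\}\le(10p)^{|K|}.
\end{equation}

\begin{defi}
Fix $L\ge1$. A \emph{test} $(e,Q)$ consists of a pair $e$, its \emph{target}, and a set $Q$
of at most $L$ pairs with $e\notin Q$. The test is \emph{active} if $Q\subset\Gamma$, and
\emph{passed} if $Q\cup\{e\}\subset\Gamma$. A \emph{family} is a finite list of tests, with
repetitions allowed.
\end{defi}

One expects about a fraction $p$ of the active tests to be passed. The next lemma gives
nearly this upper bound for exponentially many families at once, after a few targets are
discarded.

\begin{lemma}\label{l:deletion}
Fix $L\ge1$ and $\alpha>0$. For each integer $s\ge1$, let $\mathfrak F_s$ be a nonrandom
collection of at most $n^s$ families. There is $C=C(L,\alpha)$ such that whp the following
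holds. For every $s$, and every family in $\mathfrak F_s$ with $M$ active tests, there is a
set $W$ of at most $Cs$ edges of $\Gamma$ such that at most $n^\alpha pM$ passed tests have
their target outside $W$.
\end{lemma}
\begin{proof}
Fix a realization of $\Gamma$ and a family in $\mathfrak F_s$ for which the conclusion
fails. The \emph{weight} of an edge is the number of passed tests with that target. List the
weights as $w_1\ge w_2\ge\dots$. Then $\sum_{j>Cs}w_j>n^\alpha pM$, so for some $j>Cs$
\begin{equation}\label{e:level}
jw_j>n^\alpha pM/(3\log n).
\end{equation}

Now choose $V_0$. For a pair $e\subset V_0$, let $w'(e)$ be the number of tests $(e,Q)$ in
the family with $Q\subset\Gout$. A given passed test is counted in this way with probability
at least $\rho=4^{-L-1}$: it suffices that $e\subset V_0$ and that all other vertices of $Q$
lie outside $V_0$. A variable with values in $[0,1]$ and mean at least $a$ is at least $a/2$
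with probability at least $a/2$. We apply this fact twice. First, each of the $j$ heaviest
edges lies inside $V_0$ and has $w'\ge\rho w_j/2$ with probability at least $\rho/2$.
Second, with probability at least $\rho/4$ this holds for at least
$m=\lceil\rho j/4\rceil$ of them. Note that $m\le N/100$.

Since $\sum_ew'(e)\le M$, inequality \eqref{e:level} shows that at most $jn^{-\alpha/2}/p$
pairs have $w'\ge\rho w_j/2$. Order the pairs inside $V_0$ by decreasing $w'$, breaking ties
in a fixed way, and let $\mathcal L$ consist of the first
$\lfloor jn^{-\alpha/2}/p\rfloor$ of them (or all, if there are fewer). With probability at
least $\rho/4-o(1)$, the set $V_0$ is balanced and $\mathcal L$ contains $m$ edges of
$\Gamma$.

Now let $\Gamma$ be random. The set $\mathcal L$ is determined by the family, $j$, $V_0$ and
$\Gout$. By \eqref{e:hidden}, the last event has probability at most
$\binom{|\mathcal L|}m(10p)^m\le n^{-\alpha\rho j/12}$. Hence
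\[
(\rho/4-o(1))\,\Prob\{\text{the conclusion fails}\}\le
\sum_{s\ge1}n^s\sum_{j>Cs}n^{-\alpha\rho j/12},
\]
which is $o(1)$ for $C=24/(\alpha\rho)$.
\end{proof}

\subsection{Typical properties}

From here to the end of Section~\ref{s:3}, we fix $3\le\ell\le2r+1$ and
$0<\kappa\le1/10$, write $\lambda=\lambda_\ell$ and $\mu=\lambda_{\ell-1}$, and assume that
\begin{equation}\label{e:S}
\mu\le n^{-\kappa},\quad\text{and either}\quad\lambda\ge\log^2n
\quad\text{or}\quad\big[\,\ell=2r+1\ \text{ and }\ \lambda\ge(\tfrac12+\eps)\log N\,\big].
\end{equation}
Then $d=\lambda/\mu\ge n^\kappa$ and $p\le\mu$. Put $\alpha=\kappa/10^4$, and fix
$\eta\in(0,1/4)$ so small that
\[
(\tfrac12+\eps)\big(1-2\eta+2\eta\log(2\eta)\big)>\tfrac12(1+\eps).
\]

\begin{defi}
An edge of a graph is \emph{rich} if it lies on at least $\eta\lambda$ cycles of length
$\ell$ of that graph, and \emph{poor} otherwise. A pair is \emph{thin} if $\Gamma$ contains
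at most $2\eta\lambda$ paths of length $\ell-1$ between its two vertices.
\end{defi}

Poor edges of $\Gamma$ are thin. By \eqref{e:contain} and Lemma~\ref{l:tail} with
$\theta=2\eta$, every bounded set $K$ of pairs and every bounded set $\mathcal P$ of $J$
pairs satisfy
\begin{equation}\label{e:thin}
\Prob\{K\subset\Gamma\text{ and all pairs of $\mathcal P$ are thin}\}
\le(2p)^{|K|}N^{-(1+\eps)J/2}.
\end{equation}

\begin{prop}\label{p:typ}
Assume \eqref{e:S}. Then whp $\Gamma$ has the following properties.
\begin{itemize}
\item[(T1)] Any two vertices are joined by at most $C$ paths of length at most $\ell-2$.
They are joined by at most $2n^\alpha\lambda$ paths of length $\ell-1$, and at most $C$ of
these pass through any given third vertex.
\item[(T2)] For distinct vertices $v,u,u'$, only $o(\lambda)$ vertices $b$ have the property
that both $u$ and $u'$ can be reached from $v$ by paths of length $\ell-1$ starting with the
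edge $vb$.
\item[(T3)] For every $u$ and every $S\subset\Gamma(u)$ with $|S|\le dn^{-2\alpha}$, at most
$o(\lambda)|S|$ cycles of length $\ell$ pass through $u$ along two edges that lead to $S$.
\item[(T4)] For every $x$, at most $C$ poor edges have an endpoint within distance $r-1$ of
$x$, and at most $d^{2/3}$ have an endpoint within distance $r$ of $x$.
\end{itemize}
\end{prop}
\begin{proof}
For (T1)--(T3) we apply Lemma~\ref{l:deletion} to families defined by paths in the complete
graph on $[n]$.

(T1) We use induction on the length $j$, the case $j=1$ being trivial. Given $x,y$, take one
test for each path of length $j$ from $x$ to $y$. Its target is the last edge, and $Q$
consists of the other edges. At most $d^{j-1}$ tests are active. So all but
$n^\alpha\lambda_{j+1}$ of the paths in $\Gamma$ end with one of $O(1)$ edges. By induction,
$O(1)$ paths end with any given edge. It remains to note that $n^\alpha\lambda_{j+1}<1$ for
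$j\le\ell-2$. The last claim follows by splitting a path at the third vertex.

(T2) Take one test for each choice of two paths $P,P'$ of length $\ell-1$ from $v$ with the
same first edge, where $P$ ends at $u$ and avoids $u'$, and $P'$ ends at $u'$. The target is
the last edge of $P'$, and $Q$ consists of the other edges of $P\cup P'$. By (T1), at most
$2n^\alpha\lambda d^{\ell-3}$ tests are active. So at most
$2n^{2\alpha}\lambda\mu=o(\lambda)$ passed tests have their target outside a set $W$ of
$O(1)$ edges. By (T1), only $O(1)$ vertices $b$ come from paths $P'$ whose last edge is in
$W$, or from paths to $u$ that pass through $u'$.

(T3) Given $u$ and $S$, take one test for each directed path of length $\ell-2$ that avoids
$u$ and has both ends in $S$. The target is the last edge. We may use $s=|S|+1$, and at most
$|S|^2d^{\ell-3}$ tests are active. So at most
$n^\alpha\mu|S|^2\le n^{-\alpha}\lambda|S|$ of the cycles in question avoid a set of
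$O(|S|)$ edges not incident to $u$. By (T1), each of these edges lies on $O(1)$ cycles of
length $\ell$ through $u$.

(T4) If $\lambda\ge\log^2n$, then Lemma~\ref{l:tail} shows that whp there are no poor edges.
Otherwise $\ell=2r+1$ and $N=d^{2r+1}/\lambda$. Let $Y_j$ count the poor edges with an
endpoint within distance $j$ of $x$, and fix $J$. Any $J$ such edges lie in a connected
subgraph $K\ni x$ with at most $(j+1)J$ edges. The sum of $(2p)^{|K|}$ over all such graphs
$K$ is $O(d^{(j+1)J})$, because $|V(K)|-1\le|K|$. By \eqref{e:thin},
\[
\Exp\binom{Y_j}J=O\big((d^{j+1}N^{-1/2})^J\big).
\]
Here $d^rN^{-1/2}=\sqrt{\lambda/d}$ and $d^{r+1}N^{-1/2}=\sqrt{\lambda d}$. For a large
constant $J$, Markov's inequality bounds both $\Prob\{Y_{r-1}\ge J\}$ and
$\Prob\{Y_r\ge d^{2/3}\}$ by $n^{-2}$.
\end{proof}

\section{Step I}\label{s:1}

Suppose that $\Gamma$ satisfies (T1)--(T4), and let $\tG$ and $(f_v)$ be as in
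Theorem~\ref{t:labeled}. The graph $\tG$ is $d$-regular. A cycle of length at most $2r+1$
through $v$ lies in the $r$-neighborhood of $v$, so $f_v$ gives a bijection between such
cycles in $\Gamma$ and in $\tG$. In particular, (T1) implies that
\begin{equation}\label{e:tilde}
\begin{gathered}
\text{each edge of $\tG$ lies on at most $2n^\alpha\lambda$ cycles of length $\ell$,}\\
\text{and at most $C$ of these contain any given further vertex.}
\end{gathered}
\end{equation}

\begin{defi}
An edge $uv$ of $\Gamma$ is \emph{matched} if $f_v(u)=u$ and $f_u(v)=v$. It is then also an
edge of $\tG$. All other edges of either graph are \emph{unmatched}. The \emph{children} of
$uv\in\Gamma$ are the edges $\{v,f_v(u)\}$ and $\{u,f_u(v)\}$ of $\tG$. The \emph{parents}
of $xy\in\tG$ are the edges $\{x,f_x^{-1}(y)\}$ and $\{y,f_y^{-1}(x)\}$ of $\Gamma$.
\end{defi}

A matched edge is its own only parent and its own only child. If the two parents of $xy$
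coincide, then $f_x^{-1}(y)=y$ and $f_y^{-1}(x)=x$, so $xy$ is matched. Thus an unmatched
edge of $\tG$ has two distinct parents, both unmatched. Likewise, an unmatched edge of
$\Gamma$ has two distinct unmatched children. A parent and its child lie on the same number
of $\ell$-cycles.

Let $R$ and $\tilde R$ be the sets of rich unmatched edges of $\Gamma$ and of $\tG$. By the
above, they have the same size $k$ and the same set $U$ of endpoints. Let $Z$ be the set of
poor edges of $\Gamma$ with an endpoint within $\Gamma$-distance $r-1$ of $U$. By (T4),
$|Z|=O(k)$. Put
\[
\Gamma^\circ=\Gamma\setminus(R\cup Z).
\]
An edge of $\Gamma$ that also belongs to $\tilde R$ is unmatched and touches $U$, so it lies
in $R\cup Z$. Hence $\Gamma^\circ\cap\tilde R=\emptyset$.

Call an $\ell$-cycle \emph{clean} if it lies in $\Gamma^\circ\cup\tilde R$ and contains an
edge of $\tilde R$. The next lemma lets us work without knowing what happened to the poor
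edges.

\begin{lemma}\label{l:clean}
\begin{itemize}
\item[(a)] Every clean cycle is a cycle of $\tG$, and its edges outside $\tilde R$ are
matched.
\item[(b)] All but $O(k)$ of the $\ell$-cycles of $\tG$ that contain an edge of $\tilde R$
are clean.
\end{itemize}
\end{lemma}
\begin{proof}
Given a cycle of either kind, color an edge red if it is in $\tilde R$, black if it is rich
and matched, and blue otherwise. Suppose that there is a blue edge. Going around the cycle,
the color of the non-black edges changes at least twice. There are at most
$\ell-2\le2r-1$ black edges. So some path of at most $r-1$ black edges joins an endpoint $x$
of a red edge to an endpoint $z$ of a blue edge. This path lies in $\Gamma$.

In (a), a blue edge is a poor edge of $\Gamma$ outside $Z$. This contradicts the existence
of the path, so all edges are red or black.

In (b), a blue edge is a poor edge of $\tG$, and its parent at $z$ is a poor edge of
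$\Gamma$. By (T4), for each red edge there are $O(1)$ choices of this blue edge. By
\eqref{e:tilde}, $O(1)$ cycles contain both. So only $O(k)$ cycles have a blue edge. The
others are clean, because black edges belong to $\Gamma^\circ$.
\end{proof}

\begin{prop}\label{p:1}
Assume \eqref{e:S}. Then whp, for every choice of $\tG$ and $(f_v)$ with $k\ge1$, there is a
set $H$ of at most $Ckn^{2\alpha}/d$ vertices that touches all but $o(k)$ edges of $R$. In
particular $H\neq\emptyset$, and so $k\ge n^{\kappa/2}$.
\end{prop}
\begin{proof}
A \emph{record} consists of the sets $R,Z,\tilde R$ and the vertices
$\phi_x(y)=f_x^{-1}(y)$ for all ordered $(x,y)$ with $xy\in\tilde R$. For a given $k$ there
are $n^{O(k)}$ conceivable records. To each we attach a family, which does not depend on
$\Gamma$, with one test for each of the following choices:
\begin{itemize}
\item an ordered $(x,y)$ with $xy\in\tilde R$ and $u:=\phi_x(y)\notin\{x,y\}$;
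\item an $\ell$-cycle $\tilde\Cyc$ in the complete graph that contains $xy$, avoids $u$, and
has no edge in $(R\cup Z)\setminus\tilde R$;
\item an $\ell$-cycle $\Cyc$ in the complete graph that contains the path $b\,x\,u$. To
define $b$, let $\tilde b$ be the neighbor of $x$ on $\tilde\Cyc$ other than $y$. Put
$b=\phi_x(\tilde b)$ if $x\tilde b\in\tilde R$, and $b=\tilde b$ otherwise.
\end{itemize}
The target $e$ is the edge of $\Cyc$ at $u$ other than $ux$, and
$Q=(\Cyc\setminus\{e\})\cup(\tilde\Cyc\setminus\tilde R)$. We have $e\notin Q$ because
$\tilde\Cyc$ avoids $u$. Assume that the conclusion of Lemma~\ref{l:deletion} holds for all
these families, and consider the true record.

In an active test the cycle $\tilde\Cyc$ is clean, and hence is a cycle of $\tG$. By
\eqref{e:tilde}, there are at most $2k\cdot2n^\alpha\lambda\cdot d^{\ell-3}$ active tests.
So there is a set $W$ of $O(k)$ edges of $\Gamma$ such that at most
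$4n^{2\alpha}k\lambda\mu=o(k\lambda)$ passed tests have their target outside $W$.

Let $\mathcal A$ be the set of ordered $(x,u)$ with $xu\in R$ and $f_x(u)\ne u$. Every edge
of $R$ has an orientation in $\mathcal A$. Consider the triples $(x,u,\Cyc)$ in which
$(x,u)\in\mathcal A$ and $\Cyc$ is an $\ell$-cycle of $\Gamma$ through $xu$. By
Lemma~\ref{l:clean}(b) and \eqref{e:tilde}, for all but $O(k)$ triples the cycle
$\tilde\Cyc=f_x(\Cyc)$ is clean and avoids $u$. These triples give distinct passed tests,
with $y=f_x(u)$; the vertex $b$ is the correct one by Lemma~\ref{l:clean}(a). Therefore, for
all but $o(k\lambda)$ triples, both edges of $\Cyc$ at $u$ belong to $R\cup W$.

Let $S_u=\{w:uw\in R\cup W\}$, so that $\sum_u|S_u|=O(k)$, and put
\[
H=\{u:|S_u|>dn^{-2\alpha}\}.
\]
Then $|H|\le Ckn^{2\alpha}/d$. By (T3) and the previous paragraph, the number of triples
with $u\notin H$ is at most $o(k\lambda)+2\sum_uo(\lambda)|S_u|=o(k\lambda)$. Each
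$(x,u)\in\mathcal A$ belongs to at least $\eta\lambda$ triples. So only $o(k)$ members of
$\mathcal A$ have $u\notin H$.
\end{proof}

\section{Step II}\label{s:2}

\begin{prop}\label{p:2}
Assume \eqref{e:S}. Then whp, for every choice of $\tG$ and $(f_v)$, all rich edges of both
graphs are matched.
\end{prop}
\begin{proof}
Let $\mathcal B$ be the set of graphs $\Gamma$ that satisfy the conclusions of
Propositions~\ref{p:typ} and~\ref{p:1} and admit a choice with $k\ge1$. We must show that
$\Prob(\mathcal B)=o(1)$. Fix $\Gamma\in\mathcal B$, such a choice, and the set $H$. Let
$R'$ be the set of the $o(k)$ edges of $R$ that do not touch $H$. Every vertex of $U$ is
within distance one of $H$ or is an endpoint of $R'$. So by (T4),
\begin{equation}\label{e:Z}
|Z|\le|H|d^{2/3}+O(|R'|)=o(k).
\end{equation}

\medskip
\emph{Choosing the edges.}
Every edge of $R\setminus R'$ has a child that touches $H$, so at least $(\frac12-o(1))k$
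edges of $\tilde R$ touch $H$. By Lemma~\ref{l:clean}(b), only $o(k)$ edges of $\tilde R$
lie on more than $\eta\lambda/2$ cycles of length $\ell$ of $\tG$ that are not clean. An
edge of $\tilde R$ shares a parent with at most two others. Hence there is a set
$T\subset\tilde R$ of at least $k/10$ edges such that each of them touches $H$ and lies on
at least $\eta\lambda/2$ clean cycles, and no two share a parent.

Let $xy\in T$ have parents $xx'$ and $yy'$, and put $X=\{x,y,x',y'\}$. For an $\ell$-cycle
$\Cyc$ of $\Gamma$ through $xx'$, let
\[
I(\Cyc)=\big(V(\Cyc)\setminus\{x,x'\}\big)\cup\big(V(f_x(\Cyc))\setminus\{x,y\}\big).
\]
By (T1) and \eqref{e:tilde}, each vertex lies in $I(\Cyc)$ for only $O(1)$ cycles $\Cyc$. So
we can greedily choose at least $c\lambda$ cycles $\Cyc$ for which $f_x(\Cyc)$ is clean and
the sets $I(\Cyc)$ are disjoint from each other and from $X$. Call them the
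\emph{witnesses} at $x$. Choose witnesses at $y$ in the same way.

Now sample $V_0$. Independently, let $T_1\subset\tilde R$ contain each edge with probability
$\alpha$. A witness $\Cyc$ at $x$ is \emph{visible} if $I(\Cyc)\cap V_0=\emptyset$ and all
edges of $\tilde R$ on $f_x(\Cyc)$, other than $xy$, belong to $T_1$. Each of these edges
has an endpoint in $I(\Cyc)$. So the witnesses at $x$ are visible independently of each
other and of the event $X\subset V_0$, each with probability at least $(\alpha/4)^\ell$.

Call $xy$ \emph{usable} if $X\subset V_0$ and each of $x,y$ has at least $c'\lambda$ visible
witnesses, where $c'=c(\alpha/4)^\ell/2$. Since $\lambda\to\infty$, this has probability at
least $\frac1{16}-o(1)$. The expected number of usable edges is therefore at least $k/200$.
So with probability at least $1/400$ there is a set $T_2$ of
\[
m=\lceil k/400\rceil
\]
usable edges. Also $k\ge n^{\kappa/2}$. Hence, with probability at least $1/500$, such a set
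$T_2$ exists, $|T_1|\le2\alpha k$, and $V_0$ is balanced. Suppose that this happens.

\medskip
\emph{Decoding.}
Define the \emph{message} to consist of $k$, $H$, $Z$, $R\cap\Gout$, $T_2$, and $T_1$
together with the parent at each end of each of its edges. We claim that the message and
$\Gout$ determine the $2m$ parents of the edges of $T_2$.

Let $xy\in T_2$. List all $\ell$-cycles through $xy$ whose other edges lie in
$T_1\cup(\Gout\setminus(R\cup Z))$. These cycles are clean. For each of them let $\tilde b$
be the neighbor of $x$ other than $y$, and compute $b=f_x^{-1}(\tilde b)$. If
$x\tilde b\in T_1$, then $b$ is given by the message. Otherwise $x\tilde b$ is matched by
Lemma~\ref{l:clean}(a), and $b=\tilde b$. Let $A$ be the set of vertices $b$ so obtained.
Applying $f_x^{-1}$ to the listed cycles shows that, for each $b\in A$, the graph $\Gamma$
contains a path of length $\ell-1$ from $x$ to $x'$ starting with $xb$.

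The \emph{score} of a vertex $z\neq x$ is the number of $b\in A$ for which $\Gout$ contains
a path of length $\ell-1$ from $x$ to $z$ starting with $xb$. Each visible witness at $x$
contributes a different $b$ to the score of $x'$, so this score is at least $c'\lambda$. By
(T2), every other score is $o(\lambda)$. Thus $x'$ is the vertex of largest score, and $y'$
is found in the same way. The $2m$ parents are distinct edges of $\Gamma$ inside $V_0$.

\medskip
\emph{Counting messages.}
Fix $V_0$, $\Gout$ and $k$. By \eqref{e:Z}, there are $n^{o(k)}$ choices for $H$, $Z$ and
$R'\cap\Gout$. The rest of $R\cap\Gout$ consists of at most $k$ of the edges of $\Gout$ that
touch $H$. There are at most $|H|d\le Ckn^{2\alpha}$ such edges, which gives
$n^{2\alpha k+o(k)}$ choices. The set $T_1$ with its parents has $n^{8\alpha k+o(k)}$
choices. The edges of $T_2$ touch $H$, so the number of choices for $T_2$ is at most
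\[
\binom{|H|n}{m}\le(Cn^{2\alpha}/p)^m\le n^{2\alpha k+o(k)}p^{-m}.
\]
In total there are at most $n^{12\alpha k+o(k)}p^{-m}$ possible messages.

Now let $\Gamma$ be random. Run the decoding procedure on each possible message, and say
that it \emph{succeeds} if its output is $2m$ distinct edges of $\Gamma$ inside $V_0$. The
output depends only on the message and $\Gout$, and $2m\le N/100$. By \eqref{e:hidden}, for
balanced $V_0$ a given message succeeds with conditional probability at most $(10p)^{2m}$.
We showed above that, for $\Gamma\in\mathcal B$, with probability at least $1/500$ the set
$V_0$ is balanced and some message succeeds. As $p\le n^{-\kappa}$ and
$\alpha=\kappa/10^4$, we conclude that
\[
\frac{\Prob(\mathcal B)}{500}\le\sum_{k\ge n^{\kappa/2}}n^{12\alpha k+o(k)}p^{k/400}
\le\sum_{k\ge1}n^{-\kappa k/1000}=o(1).\qedhere
\]
\end{proof}

\section{Step III}\label{s:3}

\begin{prop}\label{p:3}
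Assume \eqref{e:S}. Then the conclusion of Theorem~\ref{t:labeled} holds whp.
\end{prop}
\begin{proof}
Assume the conclusions of Propositions~\ref{p:typ} and~\ref{p:2}, and suppose that
$\tG\ne\Gamma$. We claim that every pair in the symmetric difference of the two graphs is
thin. An edge of $\Gamma\setminus\tG$ is unmatched, hence poor, hence thin.

Let $xy\in\tG\setminus\Gamma$. This edge is poor in $\tG$. Consider the paths of length
$\ell-1$ from $x$ to $y$ in $\Gamma$. A path made of rich edges also lies in $\tG$, where it
forms an $\ell$-cycle with $xy$. So there are fewer than $\eta\lambda$ such paths. Any other
path contains a poor edge, and since $\ell-1\le2r$, that edge has an endpoint within
distance $r-1$ of $x$ or $y$. By (T4) and (T1), there are $O(1)$ such paths. This proves the
claim.

Both graphs are $d$-regular, so their symmetric difference contains a closed trail that
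alternates between $\Gamma\setminus\tG$ and $\tG\setminus\Gamma$. It consists of $2j$
distinct thin pairs, for some $j\ge2$, and $j$ of them are edges of $\Gamma$. Fix an integer
$J>1/\eps$. By \eqref{e:thin}, for each $j\le J$ the expected number of closed trails with
these properties is at most
\[
n^{2j}(2p)^jN^{-(1+\eps)j}=(2N^{-\eps})^j=o(1).
\]
If $j>J$, take a segment of the trail with $2J$ pairs. The expected number of such segments
is at most $n(2N^{-\eps})^J=o(1)$. So whp no such trail exists.
\end{proof}

\section{Proof of Theorem~\ref{t:labeled}}\label{s:rest}

We first treat the degrees for which no $\ell$ satisfies \eqref{e:S}.

\begin{prop}\label{p:window}
For each $4\le\ell\le2r+1$ there is $\kappa_\ell>0$ such that the conclusion of
Theorem~\ref{t:labeled} holds whp whenever
$n^{-\kappa_\ell}\le\lambda_{\ell-1}\le n^{\kappa_\ell}$.
\end{prop}
\begin{proof}
Put $\zeta=1/(4\ell)$, $J=24/\zeta$ and $\kappa=\kappa_\ell=\zeta/(4(J+1))$. Then
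$n^{4\zeta}\le d\le n^{0.6}$.

For distinct vertices $v,u$, define a function $\psi=\psi_{v,u}$ on $[n]$. Put
$\psi(b)=\infty$ if $b=v$, or if $b$ is within distance $\ell-3$ of $u$ in $\Gamma-v$.
Otherwise let $\psi(b)$ be the number of neighbors of $b$ at distance exactly $\ell-3$ from
$u$ in $\Gamma-v$. If $vu$ is an edge, the \emph{profile} of $(v,u)$ is the multiset
$\{\psi(b):b\in\Gamma(v)\}$. Define profiles in $\tG$ in the same way.

For $b\in\Gamma(v)\setminus\{u\}$, we have $\psi(b)=\infty$ exactly when the path $b\,v\,u$
lies on a cycle of length less than $\ell$. Otherwise $\psi(b)$ is the number of $y$ such
that $y\,b\,v\,u$ lies on an $\ell$-cycle. So the profile is determined by $d$ and the union
of the cycles of length at most $\ell$ through $vu$. It is therefore preserved by both $f_v$
and $f_u$. If $xy\in\tG\setminus\Gamma$ has parents $xx'$ and $yy'$, then $(x,x')$ and
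$(y',y)$ have the same profile in $\Gamma$, and $x\notin\{y',y\}$.

It thus suffices to prove the following. For fixed vertices $v,u,v',u'$ with
$v\notin\{u,v',u'\}$, the probability that $vu$ and $v'u'$ are edges and that $(v,u)$ and
$(v',u')$ have the same profile is $O(n^{-5})$. We expose the graph in three stages, with
$O(d^{\ell-2})=O(n^{1+\kappa})$ steps in all. Each step then lands on any given vertex with
conditional probability at most $(1+n^{-2\zeta})/n$.

\emph{Stage 1.} Grow a tree of depth $\ell-3$ from $u$, taking for $K$ the graph on
$\{u,v\}$ with no edges. Its levels are the spheres around $u$ in $\Gamma-v$. Since
$d^{\ell-3}\le n^{1-3\zeta}$, Lemma~\ref{l:grow} shows that w.o.p.\ the last level $S$
carries $t=(1-o(1))d^{\ell-2}$ free half-edges. Go through these in order and expose their
partners, skipping any that are no longer free. This determines $\psi$.

The landing vertex of each of these steps is within total variation distance $n^{-2\zeta}$
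of the uniform distribution, and it lies in $S$ with probability at most $n^{-2\zeta}$. So
we can couple the steps with independent uniform vertices $\xi_1,\dots,\xi_t$ in such a way
that w.o.p.\ at most $3n^{-2\zeta}t$ indices $i$ are skipped or land elsewhere than on
$\xi_i$. Then $\psi(b)=|\{i:\xi_i=b\}|$ for all but $O(n^{1+\kappa-2\zeta})$ vertices $b$.

Let $\nu=t/n\in[n^{-\kappa}/2,n^\kappa]$ and
$\lfloor\nu\rfloor\le j\le\lfloor\nu\rfloor+J$. A binomial variable with parameters $t$ and
$1/n$ equals $j$ with probability of order $\nu^j$ if $\nu\le1$, and of order $\nu^{-1/2}$
otherwise. In both cases this is at least $cn^{-\zeta/4}$. By the bounded differences
inequality, w.o.p.\ at least $cn^{1-\zeta/4}$ vertices occur exactly $j$ times among the
$\xi_i$. Hence w.o.p.\ the function $\psi$ takes each of $J+1$ values on at least
$n^{1-\zeta/2}$ vertices.

\emph{Stage 2.} Expose all edges at the vertices within distance $\ell-3$ of $\{u',v'\}$ in
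$\Gamma-v$. Every edge of a cycle of length at most $\ell$ through $v'u'$ has an endpoint
among these vertices, whether or not the cycle passes through $v$. So the profile of
$(v',u')$ is now known. W.o.p.\ at most $d/2$ of the steps made so far have landed on $v$.

\emph{Stage 3.} Expose the remaining edges at $v$, and condition on all but the last
$m=\lfloor n^\zeta\rfloor$ of these steps. The two profiles can agree only if the values of
$\psi$ at the last $m$ landing vertices form one prescribed multiset. The joint law of these
vertices is at most $(1+n^{-2\zeta})^m\le2$ times the uniform law on $[n]^m$.

To bound the probability under the uniform law, replace $m$ by a Poisson variable of mean
$m$, which equals $m$ with probability at least $cm^{-1/2}$. The multiplicities of the $J+1$
values from Stage~1 become independent Poisson variables of mean at least
$n^{\zeta/2}/2$. Each takes any given value with probability $O(n^{-\zeta/4})$. So the
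required probability is $O(n^{\zeta/2-\zeta(J+1)/4})=O(n^{-5})$.
\end{proof}

For dense graphs we use the fingerprint of \cite{GM}.

\begin{prop}\label{p:dense}
If $n^{0.9}\le d\le c_0n$, then the conclusion of Theorem~\ref{t:labeled} holds whp.
\end{prop}
\begin{proof}
For an edge $uv$, let $\Phi(uv)$ be the graph induced on the common neighbors of $u$ and
$v$. The two parents of an edge of $\tG$ have isomorphic graphs $\Phi$. So it suffices to
show that whp distinct edges of $\Gamma$ have non-isomorphic graphs $\Phi$; all edges are
then matched.

Let $u,v,w$ be distinct, and expose the edges at $w$, $u$ and $v$, in this order. W.o.p.\
the set $\Gamma(u)\setminus(\Gamma(w)\cup\{v,w\})$ has at least $d/2$ elements. Until $d/4$
of them have been reached from $v$, each step from $v$ reaches a new one with probability at
least $p/5$, by Lemma~\ref{l:switch}(b). So w.o.p.\ the set
$S(u,v,w)=(\Gamma(u)\cap\Gamma(v))\setminus\Gamma(w)$ has at least $pd/10\ge n^{3/4}$
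elements.

Tikhomirov and Youssef \cite{TY} proved that, for fixed $a\in(0,1)$ and
$n^a\le d\le n/2$, with probability at least $1-1/n$ all eigenvalues of $\Gamma$ other than
the largest are at most $C_a\sqrt d$ in absolute value. By the expander mixing lemma, whp
every set of $s\ge n^{3/4}$ vertices then spans at least $ps^2/4$ edges.

Suppose that $\Phi(uv)\cong\Phi(u'v')$ for two distinct edges, and pick
$w\in\{u',v'\}\setminus\{u,v\}$. The isomorphism maps $S=S(u,v,w)$ injectively into
$\Gamma(w)$, which is disjoint from $S$, and it takes edges to edges. Let $s=|S|$. For a
fixed set $S$ and a fixed injection into its complement, apply Lemma~\ref{l:sym} to the
pairs inside $S$, with $m=\lfloor ps^2/20\rfloor$. The probability that $ps^2/4$ edges are
mapped to edges is at most $(130p)^m\le2^{-m}$. There are at most $n^{2s}$ choices of the
set and the injection, and $m/(s\log n)\to\infty$. A union bound completes the proof.
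\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:labeled}]
Let $\kappa$ be the minimum of $1/10$ and the numbers $\kappa_\ell$ for $4\le\ell\le2r+1$.
There are finitely many cases below, and by passing to subsequences we may assume that the
same case occurs for all $n$. If $d\ge n^{0.9}$, use Proposition~\ref{p:dense}. If
$n^{-\kappa}\le\lambda_j\le n^\kappa$ for some $3\le j\le2r$, use
Proposition~\ref{p:window} with $\ell=j+1$.

Otherwise let $\ell\ge3$ be the least index with $\lambda_\ell\ge1$. The hypothesis of the
theorem reads $\lambda_{2r+1}\ge(\frac12+\eps)\log N$, so $\ell\le2r+1$. As the previous
cases do not occur, $\lambda_{\ell-1}\le n^{-\kappa}$, and $\lambda_\ell\ge n^\kappa$ if
$\ell\le2r$. Thus \eqref{e:S} holds, and Proposition~\ref{p:3} applies.
\end{proof}

\begin{rem}\label{r:roots}
Suppose that $d^r\le n^{1-\eps}$. By Lemma~\ref{l:grow}, whp the $r$-neighborhoods of any
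two vertices together cover at least $(2-o(1))d^r$ vertices, so neither vertex set contains
the other. For $r=1$ and $n^{0.9}\le d\le c_0n$, the same non-containment follows from the
proof of Proposition~\ref{p:dense}. In these cases $v$ is the only vertex of
$B_{\Gamma,r}(v)$ within distance $r$ of all the others. Hence every isomorphism from an
$r$-neighborhood of any graph onto $B_{\Gamma,r}(v)$ preserves the root, and
Theorem~\ref{t:main} also holds for unrooted neighborhoods. Theorem~\ref{t:lower} always
does.
\end{rem}

\section{Proof of Theorem~\ref{t:lower}}\label{s:lower}

Let $\lambda=\lambda_{2r+1}\le(\frac12-\eps)\log N$. Then
$p\le\lambda_{2r}=\lambda/d\le n^{-\eps/2}$. Fix disjoint sets $V_1,\dots,V_4\subset[n]$,
each of size $q=\lfloor n/4\rfloor$.

\begin{defi}
A quadruple $(u,v,x,y)\in V_1\times V_2\times V_3\times V_4$ is \emph{switchable} if
$uv,xy\in\Gamma$ and the following conditions hold in $\Gamma'=\Gamma\setminus\{uv,xy\}$:
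\begin{itemize}
\item[(i)] the $(r-1)$-neighborhood of each of $u,v,x,y$ is a tree;
\item[(ii)] the four vertices are at pairwise distance at least $2r$;
\item[(iii)] the sets $\{u,x\}$ and $\{v,y\}$ are at distance at least $2r+1$.
\end{itemize}
\end{defi}

\begin{lemma}\label{l:invisible}
If $(u,v,x,y)$ is switchable and $\tG=\Gamma'\cup\{uy,xv\}$, then $B_{\Gamma,r}(w)$ and
$B_{\tG,r}(w)$ are isomorphic as rooted graphs for every $w$.
\end{lemma}
\begin{proof}
We measure distances in $\Gamma'$. Suppose first that $w$ is at distance at least $r$ from
all four vertices. Then both neighborhoods have the same vertex set as $B_{\Gamma',r}(w)$.
By (iii), this set contains none of the pairs $uv,xy,uy,xv$, so the neighborhoods are equal.

Otherwise, by symmetry, $w$ is at distance $j\le r-1$ from $u$. By (ii) and (iii), the graph
$B_{\Gamma,r}(w)$ is the disjoint union of $B_{\Gamma',r}(w)$ and $B_{\Gamma',r-1-j}(v)$,
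joined by the single edge $uv$. Indeed, any other contact between the two parts would give a
path of length at most $2r$ from $u$ to $v$ in $\Gamma'$. The graph $B_{\tG,r}(w)$ has the
same description with $y$ in place of $v$. By (i) and regularity, the two attached rooted
trees are isomorphic.
\end{proof}

\begin{lemma}\label{l:exists}
Whp there is a switchable quadruple.
\end{lemma}
\begin{proof}
Let $X$ be the number of switchable quadruples, and put $M=q^4p^2e^{-4\lambda}$. Fix a
quadruple. By Lemma~\ref{l:switch}, $uv,xy\in\Gamma$ with probability $(1+o(1))p^2$.
Condition on this, and explore $\Gamma'$ from the four vertices simultaneously, level by
level, to depth $r$. At the last level, make the steps that belong to $u$ and $x$ first.

We impose three requirements. Each step that creates a level below $r$ must land on an
untouched vertex outside the quadruple. Each step that creates level $r$ must avoid the
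levels below $r$. The last-level steps of $v$ and $y$ must also avoid the last levels of $u$
and $x$. Together these requirements imply (i)--(iii).

There are $O(d^r)$ steps. Each must avoid $O(d^{r-1})$ vertices, and at most $2d^r$ of them
must avoid at most $2d^r$ further vertices. By Lemma~\ref{l:switch}(a), the conditional
failure probabilities have deterministic upper bounds of size $O(d^r/n)$ whose sum is
$4\lambda+o(1)$. So all steps succeed with probability at least $(1-o(1))e^{-4\lambda}$, and
$\Exp X\ge(1-o(1))M$.

Now consider two quadruples that agree in exactly $i$ coordinates. Suppose that they share
$a$ of the four pairs $uv,vx,xy,yu$, including $b$ of the two pairs $uv,xy$. Apply
Lemma~\ref{l:switch}(a), and Lemma~\ref{l:tail} with $\ell=2r+1$ and $\theta=0$. Both
quadruples are switchable with probability at most $(1+o(1))p^{4-b}e^{-(8-a)\lambda}$. Thus
disjoint quadruples contribute at most $(1+o(1))M^2$ to $\Exp X^2$. Each other pattern
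contributes $O(M^2n^{-i}p^{-b}e^{a\lambda})$. For $i=1,2,3,4$, the factor
$n^{-i}p^{-b}e^{a\lambda}$ is at most
\[
\frac1n,\qquad\frac{e^\lambda}N,\qquad\frac{e^{2\lambda}}{nN},\qquad\frac{e^{4\lambda}}{N^2},
\]
respectively. All four tend to zero, because $e^{2\lambda}\le N^{1-2\eps}$. So
$\Exp X^2\le(1+o(1))(\Exp X)^2$, and Chebyshev's inequality applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lower}]
By Lemmas~\ref{l:invisible} and~\ref{l:exists}, it remains to show that whp $\Gamma$ is not
isomorphic to any other graph obtained from it by replacing two edges. This is a standard
asymmetry estimate; compare \cite{KSV}.

Such an isomorphism is a permutation $\pi$ that moves $s\ge2$ vertices and maps all but at
most two edges of $\Gamma$ to edges of $\Gamma$. At least $sd/2$ edges touch a moved vertex,
and at most $s/2$ of these are fixed by $\pi$. Let $\mathcal E$ be the set of pairs that are
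not fixed by $\pi$, so that $|\mathcal E|\le sn$. Then at least $3m$ members $e$ of
$\mathcal E$ satisfy $e,\pi(e)\in\Gamma$, where $m=\lfloor sd/20\rfloor$. By
Lemma~\ref{l:sym}, for a fixed $\pi$ this has probability at most $(250p)^m\le2^{-m}$. At
most $n^{2s}$ permutations move $s$ vertices, and $d\ge n^\eps$. The union bound therefore
tends to zero.
\end{proof}

\section{Further questions}\label{s:further}

Our proofs need the radius to be fixed. In Step~II the probability that a witness is visible
is exponentially small in $\ell$, while near the threshold there are only $O(\log n)$
witnesses. The degrees between those treated here and the bounded degrees of \cite{MS} seem
to call for a different argument.

\begin{Problem}
Do Theorems~\ref{t:lower} and~\ref{t:main}, with $(d-1)^{2r}$ in place of $d^{2r}$, remain
true for every $d\to\infty$ when $r$ is allowed to grow with $n$?
\end{Problem}

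Theorem~\ref{t:main} shows that the neighborhoods determine the graph, but near the
threshold it gives no efficient way to assemble them.

\begin{Problem}
Let $\delta>0$ be small and $d=n^{1/(2r)+\delta+o(1)}$. Can $\Gamma$ be recovered whp from
its $r$-neighborhoods in polynomial time?
\end{Problem}

\begin{thebibliography}{99}

\bibitem{Chen}
Y. Chen, The second reconstruction transition for random graphs from 2-neighborhoods,
arXiv:2611.07890.

\bibitem{DJM}
J. Ding, Y. Jiang and H. Ma, Shotgun threshold for sparse Erd\H os--R\'enyi graphs,
arXiv:2208.09876.

\bibitem{GM}
J. Gaudio and E. Mossel, Shotgun assembly of Erd\H os--R\'enyi random graphs,
Electron. Commun. Probab. {\bf 27} (2022), no.~5, 1--14.

\bibitem{HT}
H. Huang and K. Tikhomirov, Shotgun assembly of unlabeled Erd\H os--R\'enyi graphs,
Probab. Theory Related Fields (2025), 575--624; arXiv:2108.09636.

\bibitem{JR}
S. Janson and A. Ruci\'nski, The deletion method for upper tail estimates,
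Combinatorica {\bf 24} (2004), 615--640.

\bibitem{JKRS}
T. Johnston, G. Kronenberg, A. Roberts and A. Scott, Shotgun assembly of random graphs,
Probab. Theory Related Fields (2025); arXiv:2211.14218.

\bibitem{KSV}
J. H. Kim, B. Sudakov and V. H. Vu, On the asymmetry of random regular graphs and random
graphs, Random Structures Algorithms {\bf 21} (2002), 216--224.

\bibitem{McKay}
B. D. McKay, Subgraphs of random graphs with specified degrees,
Congr. Numer. {\bf 33} (1981), 213--223.

\bibitem{MR}
E. Mossel and N. Ross, Shotgun assembly of labeled graphs,
IEEE Trans. Network Sci. Eng. {\bf 6} (2019), 145--157.

\bibitem{MS}
E. Mossel and N. Sun, Shotgun assembly of random regular graphs, arXiv:1512.08473.
See also the later work of Huang, Mossel, Sun, Zhang and Zhou cited in \cite{Chen}.

\bibitem{RR}
V. R\"odl and A. Ruci\'nski, Threshold functions for Ramsey properties,
J. Amer. Math. Soc. {\bf 8} (1995), 917--942.

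\bibitem{TY}
K. Tikhomirov and P. Youssef, The spectral gap of dense random regular graphs,
Ann. Probab. {\bf 47} (2019), 362--419; arXiv:1610.01765.

\end{thebibliography}
\end{document}
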